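\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\DeclareMathOperator{\divv}{div}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathbf m}

\begin{document}

\title[Short proofs for twists and rigidity]
{Twists and rigidity of graded Poisson algebras:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Tang, Wang and
Zhang that characterizes the rigid quadratic Poisson structures on
$\kk[x,y,z]$. Its hard part says that, for an irreducible cubic
potential, every Poisson derivation vanishing on the Poisson center is
Hamiltonian. We deduce this from two monomial congruences and a dimension
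count, for smooth, nodal and cuspidal cubics at once. The same count gives
the Hilbert series of all Poisson cohomology groups. We also include a
direct proof that every graded Poisson structure on a connected graded
polynomial ring is a twist of a unimodular one.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{TWZ}, Tang, Wang and Zhang defined graded twists of Poisson
algebras, modeled on the twists of associative algebras in \cite{Zh}.
They proved two principal results: a decomposition of graded Poisson
structures on polynomial rings, and a characterization of the quadratic
structures in three variables that have no nontrivial twist. We prove both
from the definitions. The simplification concerns the second, which is by
far the harder.

Let $\kk$ be a field. Let $A=\kk[x_1,\ldots,x_n]$ be $\mathbb Z$-graded,
with homogeneous generators and a Poisson bracket $\pi=\{-,-\}$ of degree
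$0$. Write $Z$ for the Poisson center, $H_a=\{a,-\}$ for the Hamiltonian
derivation of $a$, and $E$ for the Euler derivation, which multiplies a
homogeneous element by its degree. The \emph{divergence} of a derivation
$\phi$ and the \emph{modular derivation} $\mm$ are given by
$$\divv(\phi)=\sum_i\frac{\partial\phi(x_i)}{\partial x_i},
\qquad \mm(a)=-\divv(H_a),$$
and $A$ is \emph{unimodular} when $\mm=0$. Put
$\mathfrak l=\divv(E)=\sum_i\deg x_i$.

A derivation $\delta$ of degree $0$ determines the bracket
$\pi+E\wedge\delta$, that is,
\begin{equation}\label{E0.0.1}\tag{E0.0.1}
\{a,b\}_\delta=\{a,b\}+E(a)\delta(b)-\delta(a)E(b).
\end{equation}
If this bracket is Poisson, then $\delta$ is called \emph{semi-Poisson},
and the resulting Poisson algebra $A^\delta$ is a \emph{graded twist} of
$A$. Lemma \ref{lem2.1} shows that this agrees with the definition in
\cite{TWZ}, and that Poisson derivations of degree $0$ are semi-Poisson.

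\begin{theorem}[{\cite[Theorem 0.2]{TWZ}}]\label{thm0.1}
Over any field, the modular derivation of a graded twist $A^\delta$ equals
$$\mm+\mathfrak l\,\delta-\divv(\delta)E.$$
\end{theorem}

\begin{corollary}[{\cite[Corollary 0.3]{TWZ}}]\label{cor0.2}
Suppose $\mathfrak l\neq0$ in $\kk$, as is the case when
$\operatorname{char}\kk=0$ and all $\deg x_i>0$. Then
$A^{-\mm/\mathfrak l}$ is unimodular, and its bracket $\pi_{unim}$
satisfies
$$\pi=\pi_{unim}+\frac1{\mathfrak l}\,E\wedge\mm.$$
\end{corollary}

For quadratic brackets this decomposition goes back to Bondal \cite{Bo}
and Liu--Xu \cite{LX}.

Let $Pd(A)$ and $Hd(A)$ be the spaces of Poisson and of Hamiltonian
derivations, and let $Gspd(A)$ be the space of semi-Poisson derivations of
degree $0$. The \emph{rigidity} of $A$ is $rgt(A)=1-\dim Gspd(A)$. A
Poisson derivation is \emph{ozone} if it vanishes on $Z$. We write
$PH^i(A)$ for Poisson cohomology and $h_M(t)$ for the Hilbert series of a
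graded space $M$. A unimodular quadratic bracket on $\kk[x,y,z]$ has the
form
\begin{equation}\label{E0.2.1}\tag{E0.2.1}
\{x,y\}=\Omega_z,\qquad\{y,z\}=\Omega_x,\qquad\{z,x\}=\Omega_y
\end{equation}
for a cubic form $\Omega$, its \emph{potential}. The main theorem is the
following.

\begin{theorem}[{\cite[Theorem 0.6]{TWZ}}]\label{thm0.3}
Let $\kk$ be algebraically closed of characteristic zero, and let
$A=\kk[x,y,z]$ be a graded Poisson algebra with $x,y,z$ of degree $1$.
Consider the following conditions.
\begin{enumerate}
\item $rgt(A)=0$.
\item All graded twists of $A$ are isomorphic to $A$.
\item $h_{Pd(A)}(t)=1/(1-t)^3$.
\item $h_{PH^1(A)}(t)=1/(1-t^3)$.
\item $h_{PH^1(A)}(t)=h_Z(t)$.
\item Each Poisson derivation equals $uE+H_a$ for a unique $u\in Z$ and
some $a\in A$, unique modulo $Z$.
\item All ozone derivations are Hamiltonian.
\item $A$ is unimodular, with irreducible potential.
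\item $h_{PH^3(A)}(t)-h_{PH^2(A)}(t)=t^{-3}$.
\end{enumerate}
If the bracket is nonzero, all nine are equivalent. If the bracket is
zero, {\rm(7)} holds and the other eight fail.
\end{theorem}

The last sentence is a small correction to the statement in \cite{TWZ}.
For the zero bracket $Z=A$, so the only ozone derivation is $0$.

\begin{corollary}[{\cite[Corollary 0.7]{TWZ}}]\label{cor0.4}
If $A$ satisfies condition {\rm(8)} of Theorem \ref{thm0.3}, then
\begin{gather*}
h_{PH^0(A)}(t)=h_{PH^1(A)}(t)=\frac1{1-t^3},\\
h_{PH^2(A)}(t)=\frac1{t^3}\Big(\frac{(1+t)^3}{1-t^3}-1\Big),\qquad
h_{PH^3(A)}(t)=\frac{(1+t)^3}{t^3(1-t^3)}.
\end{gather*}
\end{corollary}

The difficulty lies in (8) $\Rightarrow$ (7). The proof in \cite{TWZ} has
three cases. For smooth cubics it quotes the cohomology computations of
Van den Bergh \cite{VdB} and Pichereau \cite{Pi}. For the cusp and the
node it solves the equations of an ozone derivation, in two separate
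calculations of several pages \cite[Lemmas 6.9 and 6.10]{TWZ}. In
addition, $rgt(A)$ is computed for each normal form of a cubic, and
Corollary \ref{cor0.4} rests on two further calculations whose details are
omitted \cite[Lemmas 7.8 and 7.9]{TWZ}. Huang, Tang, Wang and Zhang
\cite{HTWZ} later extended the theorem to weighted gradings, on the basis
of a classification of weighted potentials. We do not treat that
extension.

We never solve for a derivation. A dimension count shows that
non-Hamiltonian ozone derivations would make $A/\{A,A\}$ larger than
expected, so it suffices to find a small \emph{spanning} set for this
quotient. In Weierstrass coordinates, two congruences modulo powers of $z$
give such a set for every irreducible cubic. The only outside result we
need, beyond basic calculus of derivations, is the Weierstrass form
itself.

Several ingredients come from earlier work. That (7) is equivalent to the
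formula for $h_{PH^3(A)}$ in the unimodular case is part of
\cite[Theorem 0.6]{HTWZ}. For the cusp, our second congruence is Claim 1
in the proof of \cite[Lemma 6.9]{TWZ}. Our spanning set is the basis
listed in \cite[Lemma 7.8(5)]{TWZ}, with $y^2z$ in place of $\Omega$. The
use of modular and log-Hamiltonian derivations as obstructions, and the
splitting off of $uE$, follow \cite[Lemmas 4.4, 7.6 and 7.7]{TWZ}. Formula
\eqref{E1.1.3} and Lemma \ref{lem3.2} are well known; compare \cite{Pi}.
What we add is the observation that a one-sided bound suffices, together
with a proof of that bound that does not depend on the singularities of
$\Omega$.

Section \ref{sec1} collects standard facts, and Section \ref{sec2} proves
Theorem \ref{thm0.1} and Corollary \ref{cor0.2}. The new argument is in
Section \ref{sec3}. Theorem \ref{thm0.3} and Corollary \ref{cor0.4} follow
in Section \ref{sec4}.

\section{Preliminaries}\label{sec1}

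Nothing in this section is new; a general reference is \cite{LPV}. For a
derivation $\phi$, set
$$L_\phi(a,b)=\phi(\{a,b\})-\{\phi(a),b\}-\{a,\phi(b)\}.$$
Thus $\phi$ is Poisson exactly when $L_\phi=0$, and $L_E=0$.

The Lie derivative along $\phi$ multiplies $dx_1\wedge\cdots\wedge dx_n$
by $\divv(\phi)$. A change of polynomial generators rescales this form by
a constant, so divergence and unimodularity do not depend on the
generators. We have
$$\divv(f\phi)=f\divv(\phi)+\phi(f),\qquad
\divv([\phi,\psi])=\phi(\divv\psi)-\psi(\divv\phi).$$

\begin{lemma}\label{lem1.1}
The map $\mm$ is an ozone Poisson derivation of degree $0$, and
$\divv(\mm)=0$.
\end{lemma}

\begin{proof}
Taking divergences in $H_{ab}=aH_b+bH_a$ and $H_{\{a,b\}}=[H_a,H_b]$ shows
that $\mm$ is a Poisson derivation. It clearly has degree $0$, and it
kills $Z$ because $H_u=0$ for $u\in Z$. Finally,
$\divv(\mm)=-\sum_{i,j}\partial_i\partial_j\{x_i,x_j\}=0$ because the
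bracket is alternating.
\end{proof}

For the rest of this section, and in Sections \ref{sec3} and \ref{sec4},
$\kk$ and $A=\kk[x,y,z]$ are as in Theorem \ref{thm0.3}.

The Poisson cohomology of $A$ is the cohomology of a complex
$\mathfrak X^0\to\mathfrak X^1\to\mathfrak X^2\to\mathfrak X^3$ with
differentials of degree $0$, where $\mathfrak X^i$ is the space of
skew-symmetric $i$-derivations. We have $PH^0(A)=Z$ and
$PH^1(A)=Pd(A)/Hd(A)$. The last differential is
\begin{equation}\label{E1.1.1}\tag{E1.1.1}
(dQ)[x,y,z]=\sum_{\rm cyclic}\big(\{x,Q[y,z]\}-Q[\{x,y\},z]\big).
\end{equation}
Since $h_{\mathfrak X^i}=\binom3i t^{-i}(1-t)^{-3}$, taking Euler
characteristics gives
\begin{equation}\label{E1.1.2}\tag{E1.1.2}
h_{PH^3(A)}-h_{PH^2(A)}=t^{-3}+h_Z-h_{PH^1(A)}.
\end{equation}

The vector $(\mm(x),\mm(y),\mm(z))$ is minus the curl of
$(\{y,z\},\{z,x\},\{x,y\})$. Hence $A$ is unimodular if and only if
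\eqref{E0.2.1} holds for some cubic form $\Omega$, possibly zero. In that
case $\{a,b\}=J(\Omega,a,b)$, where $J$ is the Jacobian determinant. A
linear change of coordinates alters the potential only by a nonzero
scalar. Every derivation of the form $J(f,g,-)$ has divergence zero.
Applying the Lie derivative along $\phi$ to
$d\Omega\wedge da\wedge db=\{a,b\}\,dx\wedge dy\wedge dz$ yields
\begin{equation}\label{E1.1.3}\tag{E1.1.3}
L_\phi(a,b)=J(\phi(\Omega),a,b)-\divv(\phi)\{a,b\}.
\end{equation}

Finally, we recall the \emph{Weierstrass form}: in suitable linear
coordinates, any irreducible cubic form over $\kk$ is
\begin{equation}\label{E1.1.4}\tag{E1.1.4}
x^3+y^2z+\alpha xz^2+\beta z^3,\qquad\alpha,\beta\in\kk.
\end{equation}
See \cite[Chapter 5]{Fu}. One moves a flex to $(0:1:0)$, with tangent
$z=0$, and completes the square and the cube. A smooth cubic has a flex
where it meets its Hessian. The two singular irreducible cubics,
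$x^3+y^2z$ and $x^3+y^3+xyz$, have flexes at $(0:1:0)$ and $(1:-1:0)$
respectively.

\section{Proofs of Theorem \ref{thm0.1} and Corollary \ref{cor0.2}}
\label{sec2}

Here $\kk$ and $n$ are arbitrary. We claim no new idea in this section:
the proof of Theorem \ref{thm0.1} is the divergence computation of
\cite[Theorem 3.6]{TWZ}, carried out on vector fields instead of
bivectors.

\begin{lemma}\label{lem2.1}
A derivation $\delta$ of degree $0$ is semi-Poisson if and only if, for
all $a,b,c\in A$,
$$E(a)L_\delta(b,c)+E(b)L_\delta(c,a)+E(c)L_\delta(a,b)=0.$$
\end{lemma}

\begin{proof}
Expand $\sum_{\rm cyclic}\{a,\{b,c\}_\delta\}_\delta$ using
\eqref{E0.0.1}. The terms involving only $\pi$ cancel by the Jacobi
identity. Those involving only $E\wedge\delta$ cancel because $E$ and
$\delta$ commute. The mixed terms add up to
$\sum_{\rm cyclic}\big(E(a)L_\delta(b,c)-\delta(a)L_E(b,c)\big)$, and
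$L_E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
The Hamiltonian derivation of $a$ in $A^\delta$ is
$H_a+E(a)\delta-\delta(a)E$. Its divergence is
$$-\mm(a)+\divv(\delta)E(a)+\delta(E(a))
-\mathfrak l\,\delta(a)-E(\delta(a)).$$
The third and fifth terms cancel, and the formula follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.2}]
By Lemmas \ref{lem1.1} and \ref{lem2.1}, $\delta=-\mm/\mathfrak l$ is
semi-Poisson with divergence zero. By Theorem \ref{thm0.1}, $A^\delta$ is
unimodular. Its bracket is $\pi-\frac1{\mathfrak l}E\wedge\mm$.
\end{proof}

\section{Irreducible potentials}\label{sec3}

In this section $A$ is unimodular and its potential $\Omega$ is
irreducible. Put
$$C=\{x,A\}+\{y,A\}+\{z,A\}.$$
Inequalities between Hilbert series are meant coefficientwise.

\begin{lemma}\label{lem3.1}
$\displaystyle h_{A/C}(t)\leq\frac{(1+t)^3}{1-t^3}$.
\end{lemma}

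\begin{proof}
The space $C$ is unaffected by linear changes of coordinates and by
rescaling the bracket, so we may take $\Omega$ to be \eqref{E1.1.4}. Then
$$H_z=2yz\,\partial_x-(3x^2+\alpha z^2)\,\partial_y,\qquad
H_x=(y^2+2\alpha xz+3\beta z^2)\,\partial_y-2yz\,\partial_z.$$
Hence, for all $i,j,k\geq0$,
\begin{align*}
\{z,\,x^iy^{j+1}z^k\}&\equiv-3(j+1)\,x^{i+2}y^jz^k\pmod{z^{k+1}},\\
\{x,\,x^iy^jz^k\}&\equiv(j-2k)\,x^iy^{j+1}z^k\pmod{z^{k+1}}.
\end{align*}
So if $i\geq2$ or $j\notin\{0,2k+1\}$, the monomial $x^iy^jz^k$ is
congruent modulo $C$ to a combination of monomials of the same degree with
larger exponent of $z$. That exponent is bounded by the degree. By
downward induction on it, $A/C$ is spanned by
$$x^iz^k\quad\text{and}\quad x^iy^{2k+1}z^k
\qquad(i\in\{0,1\},\ k\geq0).$$
These monomials are counted by
$(1+t)\big(\frac1{1-t}+\frac t{1-t^3}\big)=\frac{(1+t)^3}{1-t^3}$.
\end{proof}

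\begin{lemma}\label{lem3.2}
$Z=\kk[\Omega]$.
\end{lemma}

\begin{proof}
Clearly $\Omega\in Z$, and $Z$ is graded. Let $u\in Z$ be homogeneous of
degree $d>0$, and write $(x_1,x_2,x_3)=(x,y,z)$. The equation $H_u=0$ says
that $\Omega_{x_i}u_{x_j}=\Omega_{x_j}u_{x_i}$ for all $i,j$. Multiplying
by $x_j$ and summing over $j$ gives
$d\cdot u\,\Omega_{x_i}=3\Omega\,u_{x_i}$. Some $\Omega_{x_i}$ is a nonzero
quadric, so the prime $\Omega$ divides $u$. The quotient $u/\Omega$ is
central, and we conclude by induction on $d$.
\end{proof}

\begin{proposition}\label{pro3.3}
Every derivation $\phi$ of $A$ with $\divv(\phi)=0$ and $\phi(\Omega)=0$
is Hamiltonian. Moreover, equality holds in Lemma \ref{lem3.1}.
\end{proposition}

\begin{proof}
Let $D$ be the graded space of derivations with divergence zero. Consider
the map
$$\rho:D\to A,\qquad\phi\mapsto\phi(\Omega),$$
which has degree $3$, and let $K$ be its kernel. Since
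$H_a=J(\Omega,a,-)$, we have $Hd(A)\subseteq K$. Since
$\{a,b\}=\rho(J(a,b,-))$, we have $C\subseteq\rho(D)$.

The map $\divv:\mathfrak X^1\to A$ is onto, because $\partial_x:A\to A$
is. Also $Hd(A)\cong A/Z$. With Lemma \ref{lem3.2}, this gives
$$h_D=\frac{3t^{-1}-1}{(1-t)^3},\qquad
h_{Hd(A)}=\frac1{(1-t)^3}-\frac1{1-t^3}.$$
Using $1-3t^2+2t^3=(1-t)^2(1+2t)$, we obtain
\begin{align*}
h_{A/C}\ \geq\ h_{A/\rho(D)}
&=h_A-t^3\big(h_D-h_{Hd(A)}-h_{K/Hd(A)}\big)\\
&=\frac{1+2t}{1-t}-\frac{t^3}{1-t^3}+t^3h_{K/Hd(A)}\\
&=\frac{(1+t)^3}{1-t^3}+t^3h_{K/Hd(A)}.
\end{align*}
Comparison with Lemma \ref{lem3.1} forces $K=Hd(A)$ and
$h_{A/C}=\frac{(1+t)^3}{1-t^3}$.
\end{proof}

\section{Proofs of Theorem \ref{thm0.3} and Corollary \ref{cor0.4}}
\label{sec4}

When (8) fails, a single derivation rules out the other conditions.

\begin{lemma}\label{lem4.1}
If {\rm(8)} fails, then $A$ has a nonzero Poisson derivation $\delta$ of
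degree $0$ with $\divv(\delta)=0$. If the bracket is nonzero, $\delta$ can
be chosen ozone.
\end{lemma}

\begin{proof}
If $A$ is not unimodular, take $\delta=\mm$ and use Lemma \ref{lem1.1}.
Otherwise $\Omega$ is reducible or zero, so in suitable coordinates
$\Omega=xw$ with $w$ a quadratic form. Put
$$\delta=\begin{cases}
w_y\partial_z-w_z\partial_y&\text{if }w\notin\kk x^2,\\
x\partial_y&\text{if }w=\gamma x^2,\ \gamma\in\kk.
\end{cases}$$
In both cases $\delta$ is nonzero of degree $0$, and
$\divv(\delta)=\delta(\Omega)=0$. So $\delta$ is Poisson by
\eqref{E1.1.3}. In the first case $H_x=-x\delta$, and in the second
$H_z=-3\gamma x\delta$. Hence $\delta(Z)=0$ provided $\Omega\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
By \eqref{E1.1.2}, (5) and (9) are always equivalent.

\medskip\noindent
\emph{Suppose that {\rm(8)} holds.} Let $\phi$ be a Poisson derivation. It
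preserves $Z=\kk[\Omega]$, and $\phi(\Omega)$ has no constant term because
it lies in the ideal $(\Omega_x,\Omega_y,\Omega_z)$. So
$\phi(\Omega)=3u\Omega$ for a unique $u\in Z$. The derivation $\phi-uE$ is
Poisson and kills $\Omega$, so it has divergence zero by \eqref{E1.1.3}.
By Proposition \ref{pro3.3},
$$\phi=uE+H_a$$
for some $a\in A$. Evaluating any such expression at $\Omega$ recovers
$u$, and then $a$ is determined modulo $Z$. This proves (6). If $\phi$ is
ozone, then $u=0$, which proves (7). From $Pd(A)=ZE\oplus Hd(A)$ we get
$h_{PH^1(A)}=h_Z=1/(1-t^3)$ and $h_{Pd(A)}=h_Z+(h_A-h_Z)=h_A$. These are
(3), (4) and (5).

Now let $\delta\in Gspd(A)$. Its divergence is a scalar, so
\eqref{E1.1.3} reads $L_\delta=J(\Theta,-,-)$ for the cubic form
$\Theta=\delta(\Omega)-\divv(\delta)\Omega$. Lemma \ref{lem2.1} with
$(a,b,c)=(x,y,z)$ gives
$$0=x\Theta_x+y\Theta_y+z\Theta_z=3\Theta.$$
Thus $\delta$ is Poisson. Since $Hd(A)$ vanishes in degree $0$, (6) gives
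$\delta\in\kk E$. So $Gspd(A)=\kk E$, which is (1). Twisting by a multiple
of $E$ does not change the bracket, so (2) holds.

\medskip\noindent
\emph{Suppose that {\rm(8)} fails.} Take $\delta$ as in Lemma
\ref{lem4.1}. As $\divv(E)=3$, the derivations $\delta$ and $E$ are
linearly independent. As $Hd(A)$ vanishes in degree $0$, each of
$Gspd(A)$, $Pd(A)_0$ and $PH^1(A)_0$ has dimension at least $2$. This
rules out (1), (3), (4) and (5). The degree $0$ component of any $uE+H_a$
lies in $\kk E$, so (6) fails. If the bracket is nonzero, then $\delta$ is
ozone and not Hamiltonian, so (7) fails. If the bracket is zero, then (7)
holds because $Z=A$.

It remains to rule out (2). If $\mm\neq0$, then $A$ has a unimodular twist
by Corollary \ref{cor0.2}. If $\mm=0$, then $A^\delta$ has modular
derivation $3\delta\neq0$ by Theorem \ref{thm0.1}. In either case exactly
one of $A$ and the twist is unimodular, so they are not isomorphic, even
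as ungraded Poisson algebras.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.4}]
The series for $PH^0(A)$ and $PH^1(A)$ were found above. In
\eqref{E1.1.1}, the terms $Q[\{x,y\},z]$ add up to
$\sum_{i,j}\Omega_{x_ix_j}Q[x_j,x_i]$, which is zero by skew-symmetry. The
values $Q[y,z]$, $Q[z,x]$ and $Q[x,y]$ are arbitrary elements of $A$.
Hence evaluation at $(x,y,z)$ identifies $PH^3(A)$ with $A/C$, and
$h_{PH^3(A)}=t^{-3}h_{A/C}$. Proposition \ref{pro3.3} now gives the series
for $PH^3(A)$, and condition (9) gives the series for $PH^2(A)$.
\end{proof}

\end{document}
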